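# CHIRAL DE RHAM COMPLEX AS A HIGHEST WEIGHT QUOTIENT

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** This note contains a short proof of the main theorem of Malikov, Schechtman and Vaintrob [MSV]. A *manifold* is a smooth scheme of finite type over $\mathbb C$, a complex analytic manifold, or a $C^\infty$ manifold with complex valued functions. The three cases are treated simultaneously.

**Theorem.** *A manifold $X$ of dimension $N$ carries a canonical sheaf of vertex algebras $\Omega^{ch}_X$, graded by conformal weight in $\mathbb Z_{\ge0}$ and by fermionic charge in $\mathbb Z$, with an odd derivation $d$ of weight $0$ and charge $1$, such that $d^2=0$ and the following hold.*

(a) *On a coordinate chart, $\Omega_X^{ch}$ is the algebra of free fields $a^i,b^i,\phi^i,\psi^i$ with coefficients in $\mathcal O_X$. Changes of coordinates act by the formulas* (3.5).

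(b) *Each weight component has a canonical finite filtration whose quotients are sums of tensor products of symmetric and exterior powers of $\mathcal T_X$ and $\Omega^1_X$.*

(c) *$\Omega_X^{ch}$ has a canonical conformal structure of central charge $0$.*

(d) *The component of weight zero is the de Rham algebra $(\Omega_X,d)$, and its inclusion in $(\Omega^{ch}_X,d)$ is a quasiisomorphism.*

(e) *If $c_1(\mathcal T_X)=0$, then $\Omega_X^{ch}$ is a sheaf of topological vertex algebras of rank $N$.*

In (e), $c_1$ is taken in $H^1$ of the sheaf of closed $1$-forms. This class is the exact obstruction, cf. 4.6.

**0.2.** Forms, contractions and Lie derivatives make up a Lie superalgebra $\mathfrak g$ acting on $\Omega_X$. We take the vacuum module of $\mathfrak g[t,t^{-1}]$ and pass to *its smallest quotient that still has $\Omega_X$ in weight zero*. This is $\Omega_X^{ch}$.

The definition involves no coordinates and no list of relations, and the quotient cannot collapse. A vector of positive weight vanishes in it as soon as the positive modes kill it. This test yields two identities of weight one, cf. 2.4. Together with the Stone–von Neumann lemma, they give the local structure, cf. 3.2.

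Let us compare this with the known proofs. In [MSV] one extends the free field algebra to non-polynomial functions. One then checks that the anomalies cancel, both in the operator products of the transformed fields and in the cocycle condition, and descends by formal geometry. The superfields of [BHS] shorten the calculations within the same scheme. The presentations by generators and relations in [LL], [BHS], [LM] are invariant, but a presentation needs a separate argument that the quotient does not collapse. The approach of [GMS] and [Br] rests on vertex algebroids, their enveloping algebras, and a Poincaré–Birkhoff–Witt theorem for these. The constructions of [KV] and [Y] use formal loop spaces and factorization algebras respectively.

Here no local model is built in advance, and there is no cocycle or anomaly to check. The only vertex algebra whose existence we assume is the vacuum module of a loop algebra at level zero.

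**0.3.** The standard facts we use are listed in §1. The sheaf is constructed in §2 and 3.1–3.3. The rest of §3 identifies it with the sheaf of [MSV] and completes the proof of (a) and (b). Parts (c)–(e) are proved in §4. No result of [MSV] is used. The chiral structure sheaf of [MSV], §5, is not discussed.

**0.4.** The closest earlier work is that of Lian and Linshaw [LL]. The idea of starting from the currents of $\mathfrak g$ is theirs, and identities such as (2.2) are imposed as relations in [LL], [BHS], [LM]. That the differential and the charge grading account for the absence of anomalies is an insight of [Br] and [BHS]. The action of loops of vector fields on $\Omega_X^{ch}$ is in [MS], Part III.

Dividing by the largest submodule that misses the top is the usual device of highest weight theory; see [LY] and [BF] for its use in nearby settings. Modules over an already constructed algebra of chiral differential operators are recovered from their singular vectors in [ACM]. Our contribution is to use these two devices to prove the existence of the algebra itself.

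The Taylor formula (3.4), the elements $L,J,Q,G$ and the homotopy $G_0$ come from [MSV]. The count of $a$'s minus $b$'s in 3.6 is borrowed from Song's work on global sections, cf. [SX].

## §1. Recollections on vertex algebras

**1.1.** We follow [K] and suppress the prefix "super". The vacuum is $\mathbf 1$, the translation operator is $T$, and the field of $u$ is $u(z)=\sum u_{(n)}z^{-n-1}$. We write $u\cdot v=u_{(-1)}v$. Our algebras are graded by weight, $V=\bigoplus_{n\ge0}V^{(n)}$. For $u\in V^{(h)}$ we also write $u(z)=\sum u_nz^{-n-h}$, so that $u_n$ lowers the weight by $n$.

We use the following general facts, cf. [K], Chapter 4. One has
$$(Tu)(z)=u(z)',\qquad (u\cdot v)(z)=\ :\!u(z)v(z)\!:,\qquad u(z)v(w)\sim\sum_{j\ge0}\frac{(u_{(j)}v)(w)}{(z-w)^{j+1}}.\tag{1.1}$$
The operator $u_{(0)}$ is a derivation. Elements whose fields all commute generate a subalgebra on which $u\cdot v$ is commutative and associative. A subspace stable under $T$ and under the modes of a set of generators is an ideal.

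**1.2. Currents.** Let $\mathfrak g$ be any Lie algebra. The induced module
$$W=\operatorname{Ind}_{\mathfrak g[t]}^{\mathfrak g[t,t^{-1}]}\mathbb C$$
is a vertex algebra, generated by the elements $x:=xt^{-1}\mathbf 1$ with $x_{(n)}=xt^n$, cf. [K], 4.7. It is functorial in $\mathfrak g$, and derivations of $\mathfrak g$ extend to derivations of $W$.

Suppose that $\mathfrak g=\mathfrak g^{(0)}\oplus\mathfrak g^{(1)}$, where $\mathfrak g^{(0)}$ is an abelian ideal and $\mathfrak g^{(1)}$ is a subalgebra. Give $x\in\mathfrak g^{(h)}$ the weight $h$, so that $x_n=xt^{n+h-1}$. Then
$$[x_m,y_n]=[x,y]_{m+n}.\tag{1.2}$$
The weights of $W$ are nonnegative, and $W^{(0)}$ is the symmetric algebra $S(\mathfrak g^{(0)})$. On $W^{(0)}$, the mode $x_0$ is multiplication by $x$ if $x\in\mathfrak g^{(0)}$, and the derivation extending $[x,\ ]$ if $x\in\mathfrak g^{(1)}$.

**1.3. Lemma** (Stone–von Neumann). *Let $M=\bigoplus_{n\ge0}M^{(n)}$. Let $p_s,q_s$ be operators on $M$ which respectively lower and raise the weight by $n_s>0$, each value of $n_s$ occurring finitely often. Assume that $[p_s,q_r]=\delta_{sr}$ and $[p_s,p_r]=[q_s,q_r]=0$. Put $K=\bigcap\operatorname{Ker}p_s$. Then the map $\mathbb C[q_s]\otimes K\to M$ is bijective.*

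On the source, $p_s$ acts as $\partial/\partial q_s$. A suitable derivative of a nonzero element of the kernel would be a nonzero element of the kernel lying in $1\otimes K$. So the map is injective.

For a single pair $p,q$ we have $M=\mathbb C[q]\operatorname{Ker}p$. In the odd case this follows from $v=pqv+qpv$. In the even case, $p^{k+1}v=0$ implies $p^k(v-q^kp^kv/k!)=0$, and we use induction on $k$. The other pairs preserve $\operatorname{Ker}p$, so we may repeat the argument. Only finitely many $p_s$ act nontrivially below a given weight. $\triangle$

## §2. The construction

**2.1.** Let $\Omega=\Omega_X$. Let $\mathfrak g$ be the sheaf of operators on $\Omega$ spanned by the multiplications by forms $\omega$, the contractions $\iota_\xi$, and the Lie derivatives $\ell_\xi=[d,\iota_\xi]$, where $\xi\in\mathcal T_X$. Its nonzero brackets are
$$[\iota_\xi,\omega]=\iota_\xi(\omega),\quad[\ell_\xi,\omega]=\ell_\xi(\omega),\quad[\ell_\xi,\iota_\eta]=\iota_{[\xi,\eta]},\quad[\ell_\xi,\ell_\eta]=\ell_{[\xi,\eta]}.$$
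Give the forms weight $0$, and $\iota_\xi,\ell_\xi$ weight $1$. Applying 1.2 on each open set, we get a presheaf of vertex algebras $W$.

The derivation $[d,\ ]$ of $\mathfrak g$ induces an odd derivation $d$ of $W$ with $d^2=0$. The degree of operators on $\Omega$ induces a second grading of $W$, the **fermionic charge**. Let $H$ and $F$ be the operators of weight and charge.

Let $\pi:W\to\Omega$ be zero in positive weights, and the multiplication map $S(\Omega)\to\Omega$ in weight zero. By 1.2,
$$\pi(x_0w)=x(\pi w)\qquad(x\in\mathfrak g).\tag{2.1}$$

**2.2. Definition.** Let $R$ be the largest linear subpresheaf of $\operatorname{Ker}\pi$ stable under all the modes $x_n$, $x\in\mathfrak g$, that is, the sum of all such subpresheaves. Set
$$V(U)=W(U)/R(U).$$

Below, a condition imposed on a section over $U$ "for all $x\in\mathfrak g$" refers to all $x\in\mathfrak g(U')$ with $U'\subset U$ open, the section being restricted to $U'$.

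**2.3. Lemma.** (a) *$V$ is a presheaf of bigraded vertex algebras with derivation $d$.*

(b) *The map $\pi$ identifies $V^{(0)}$ with the differential algebra $\Omega$, and $x_0$ acts on it as $x$.*

(c) *If $v\in V$ has positive weight and $x_nv=0$ for all $x\in\mathfrak g$ and $n>0$, then $v=0$.*

Let $D$ be one of $T,H,F,d$. It preserves $\operatorname{Ker}\pi$, and $[D,x_n]$ lies in $\mathfrak g[t,t^{-1}]$. So $R+DR$ lies in $\operatorname{Ker}\pi$ and is stable under the modes. Hence $DR\subset R$, which proves (a).

Both (b) and (c) follow from (2.1) and the following claim: *if $\pi w=0$ and $x_nw\in R$ for all $x\in\mathfrak g$ and $n>0$, then $w\in R$.* (In weight zero the second hypothesis is automatic.)

We must show that $\pi(uw)=0$ for every product of modes $u$. By (1.2) we may assume that $u=u_-u_0u_+$, the three factors being products of negative, zero and positive modes. If $u_+$ is nonempty, then $uw\in R$. If $u_-$ is nonempty, then $uw$ has no component of weight zero. Otherwise $\pi(uw)=0$ by (2.1). $\triangle$

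By (b), the function $1\in\mathfrak g$ becomes the vacuum of $V$. Thus $1_n=\delta_{n,0}$.

**2.4.** A **chart** is an open set $U$ with functions $b^1,\dots,b^N$ whose differentials form a basis of $\Omega^1_U$. We denote the dual basis by $\partial_i$, and sum over repeated coordinate indices. Charts cover $X$, and an open subset of a chart is a chart.

**Lemma.** *For a function $f$ and a vector field $\xi$ on a chart, we have in $V$*
$$\iota_{f\xi}=\iota_\xi\cdot f,\qquad Tf=Tb^i\cdot\partial_if.\tag{2.2}$$

In modes these identities read $(\iota_{f\xi})_{-1}1=(\iota_\xi)_{-1}f$ and $f_{-1}1=b^i_{-1}\partial_if$. They have weight one, so by 2.3(c) it suffices to check them after applying $x_1$, $x\in\mathfrak g$. For $y\in\mathfrak g$ and $\omega\in\Omega$ we have $x_1y_{-1}\omega=[x,y](\omega)$. So we need
$$[x,\iota_{f\xi}](1)=[x,\iota_\xi](f),\qquad[x,f](1)=[x,b^i](\partial_if).$$

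If $x$ is a form, both sides of the first equality are $\pm f\iota_\xi(x)$, with the same sign. If $x$ is $\iota_\eta$ or $\ell_\eta$, both sides vanish, because contractions kill functions.

For $x=\ell_\eta$ the second equality is the chain rule $\eta(f)=\eta(b^i)\partial_if$. For forms and contractions both sides vanish. $\triangle$

## §3. Local structure

**3.1.** Fix a chart $U$ and put
$$\phi^i=db^i,\qquad\psi^i=\iota_{\partial_i},\qquad a^i=\ell_{\partial_i}=d\psi^i.$$
By (1.2), the only nonzero brackets among the modes of $a^i,b^i,\phi^i,\psi^i$ on $V(U)$ are
$$[a^i_m,b^j_n]=[\psi^i_m,\phi^j_n]=\delta_{ij}\delta_{m,-n}.\tag{3.1}$$
Let $P$ be the free commutative algebra on the even letters $a^i_n,b^i_n$ and the odd letters $\phi^i_n,\psi^i_n$, where $n<0$.

**3.2. Theorem.** *The map $P\otimes_{\mathbb C}\Omega(U)\to V(U)$ is bijective.*

Let $K\subset V(U)$ be the common kernel of the positive modes of $a^i,b^i,\phi^i,\psi^i$. It is graded and contains $V^{(0)}(U)=\Omega(U)$. By (3.1) and 1.3 we have $V(U)=P\otimes K$. So we must show that $K$ vanishes in positive weights.

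Call $x\in V(U)$ *good* if $x_nK=0$ for all $n>0$. By 2.3(c), it is enough to prove that all elements of $\mathfrak g(U)$ are good. Indeed, restriction preserves $K$, and the same proof applies to each smaller chart. The elements $\phi^i,\psi^i$ are good by definition.

*Functions are good.* The second identity (2.2) gives $nf_n=\sum_kk\,b^i_k(\partial_if)_{n-k}$. Modes of functions commute, so for $v\in K$
$$nf_nv=\sum_{k<0}k\,b^i_k(\partial_if)_{n-k}v.\tag{3.2}$$
If $n$ exceeds the weight of $v$, then $f_nv=0$ for every $f$. By (3.2) and descending induction, the same holds for all $n>0$.

*Forms and contractions are good.* Let $x,y$ be good elements with commuting fields. Then $(x\cdot y)_n=\sum_kx_ky_{n-k}$. For $n>0$ each term contains a positive mode, so $x\cdot y$ is good. This covers the forms $f\phi^{i_1}\cdots\phi^{i_p}$ and, by (2.2), the contractions $\iota_{f\partial_i}=\psi^i\cdot f$.

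*Lie derivatives are good.* Since $d$ preserves the span of $a^i,b^i,\phi^i,\psi^i$, it preserves $K$. Hence $(\ell_\xi)_n=[d,(\iota_\xi)_n]$ kills $K$ for $n>0$. $\triangle$

**3.3.** By 3.2, on each chart
$$V^{(n)}|_U=P^{(n)}\otimes\Omega_U.\tag{3.3}$$
This is already a sheaf, since $P^{(n)}$ has finite dimension. We define the **chiral de Rham complex** $\Omega_X^{ch}$ by sheafifying $V$ in each weight. This does not change the sections over charts. The operations extend to $\Omega^{ch}_X$, and the identities among them persist, being local.

As usual, the vertex algebra attached to an open set is the direct sum of the sections of the weight components. In the Zariski topology this is the space of all sections of the direct sum sheaf.

**3.4. The fields.** Under (3.3), the negative modes of $a^i,b^i,\phi^i,\psi^i$ act on $P$ by multiplication, and the positive ones by the derivatives dictated by (3.1). The zero modes act on the factor $\Omega$.

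Let $\bar f$ denote multiplication by a function $f$ on the factor $\Omega$. Put $\Delta^i(z)=\sum_{k\ne0}b^i_kz^{-k}$. We claim that, in multi-index notation,
$$f(z)=\sum_I\frac{\Delta(z)^I}{I!}\,\overline{\partial^If}.\tag{3.4}$$
The right side is well defined: only finitely many monomials in the $b^i_k$, $k\ne0$, with a given sum of indices act nontrivially in a given weight.

Both sides commute with $b^i_n,\phi^i_n,\psi^i_n$ for $n<0$. On both sides, the bracket with $a^i_n$, $n<0$, replaces $f$ by $z^n\partial_if$. So it suffices to compare their values on $\omega\in\Omega$. These values are power series $y_f(z)$ satisfying
$$y_f(0)=f\omega,\qquad y_f(z)'=\sum_{k>0}k\,b^i_{-k}z^{k-1}\,y_{\partial_if}(z).$$
For the left side this is (3.2), and for the right side it is the chain rule. These conditions determine all the $y_f$ recursively, which proves (3.4).

Formula (3.4) is the definition of $f(z)$ in [MSV], 3.1. Thus on a chart our vertex algebra and theirs have the same space, vacuum and generating fields, and so coincide.

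**3.5. Changes of coordinates.** Let $\tilde b^i$ be other coordinates on $U$. Put $A^i_j=\partial\tilde b^i/\partial b^j$ and $B=A^{-1}$, so that $\tilde\partial_i=B^j_i\partial_j$. Then
$$\tilde\phi^i=A^i_j\cdot\phi^j,\qquad\tilde\psi^i=\psi^j\cdot B^j_i,\qquad\tilde a^i=a^j\cdot B^j_i-\psi^j\cdot dB^j_i.\tag{3.5}$$
The first formula holds in $\Omega$, the second is (2.2), and the third is $d$ of the second.

These are the gluing formulas (3.17) of [MSV], so the two sheaves agree. The new fields satisfy (3.1), because 3.1 applies to any coordinates. The cocycle condition holds because all the formulas relate elements of one algebra $V(U)$. This proves 0.1(a).

The construction applies equally to the formal disk, viewed as a point with $\mathcal O=\mathbb C[[b^1,\dots,b^N]]$ and with continuous forms and vector fields. Automorphisms of the disk act on $V$ by transport of structure. This gives Theorems 3.7 and 3.8 of [MSV] in their original form.

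**3.6. The filtration.** Define the *degree* of an element $m\otimes\omega$, where $m\in P$ is a monomial, as the number of letters $a$ in $m$ minus the number of letters $b$. Let $\mathcal F_p$ be the span of the elements of degree $\le p$. This filtration is finite in each weight.

For $k\ne0$, the operator $a^i_k$ has degree $1$ and $b^i_k$ has degree $-1$. The remaining modes of $a^i,b^i,\phi^i,\psi^i$ have degree $0$. By (3.4), up to terms of degree $\le-2$ we have $f_0\equiv\bar f$, and $f_k\equiv\overline{\partial_if}\,b^i_k$ for $k\neq0$. Together with (3.5), this gives for $n<0$
$$\tilde b^i_n\equiv\bar A^i_jb^j_n,\qquad\tilde\phi^i_n\equiv\bar A^i_j\phi^j_n,\qquad\tilde\psi^i_n\equiv\bar B^j_i\psi^j_n,\qquad\tilde a^i_n\equiv\bar B^j_ia^j_n,$$
each up to terms of lower degree than its right side.

Hence $\tilde{\mathcal F}_p\subset\mathcal F_p$, and by symmetry the two filtrations are equal. On the quotients, $b_n,\phi_n$ transform as $1$-forms and $a_n,\psi_n$ as vector fields. Therefore
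$$\operatorname{Gr}\Omega^{ch}_X=\Omega_X\otimes\bigotimes_{n\ge1}\bigl(S\,\mathcal T_X\otimes S\,\Omega^1_X\otimes\Lambda\mathcal T_X\otimes\Lambda\Omega^1_X\bigr).$$
The tensor products are over $\mathcal O_X$, and the generators of the $n$-th factor have weight $n$. This proves 0.1(b).

## §4. Conformal and topological structure

**4.1.** A **topological structure of rank $N$** consists of even elements $L,J$ of weights $2,1$ and odd elements $G,Q$ of weights $2,1$. One requires $L_{-1}=T$, $L_0=H$, and the following operator products, in which $h$ is the weight of $x$:
$$\begin{gathered}
L(z)x(w)\sim\frac{h\,x(w)}{(z-w)^2}+\frac{x(w)'}{z-w}\qquad(x=L,G,Q),\\
L(z)J(w)\sim-\frac N{(z-w)^3}+\frac{J(w)}{(z-w)^2}+\frac{J(w)'}{z-w},\\
J(z)J(w)\sim\frac N{(z-w)^2},\qquad J(z)G(w)\sim-\frac{G(w)}{z-w},\qquad J(z)Q(w)\sim\frac{Q(w)}{z-w},\\
Q(z)G(w)\sim\frac N{(z-w)^3}+\frac{J(w)}{(z-w)^2}+\frac{L(w)}{z-w},\qquad G(z)G(w)\sim Q(z)Q(w)\sim0.
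\end{gathered}\tag{4.1}$$
In particular, $L$ is a conformal vector of central charge $0$. On a chart, put
$$G=\psi^i_{-1}b^i_{-1}\mathbf 1,\qquad J=\phi^i_0\psi^i_{-1}\mathbf 1,\qquad L=dG,\qquad Q=-dJ=a^i_{-1}\phi^i_0\mathbf 1.$$

**4.2. Lemma.** *These elements form a topological structure of rank $N$ on $V(U)$, with $Q_0=d$ and $J_0=F$.*

This is the usual free field calculation. We omit the index $i$. By (1.1),
$$G_m=-\sum_kk\,b_k\psi_{m-k},\quad J_m=\sum_k:\!\phi_k\psi_{m-k}\!:,\quad Q_m=\sum_ka_k\phi_{m-k},\quad L_m=[d,G_m].$$
So (3.1) gives the following table of brackets, where $r=m+n$:
$$\begin{array}{c|cccc}
 & b_n&\phi_n&\psi_n&a_n\\\hline
G_m&0&-rb_r&0&-n\psi_r\\
L_m&-rb_r&-r\phi_r&-n\psi_r&-na_r\\
J_m&0&\phi_r&-\psi_r&0\\
Q_m&\phi_r&0&a_r&0
\end{array}$$

The table shows that $Q_0-d$, $J_0-F$, $L_0-H$ and $L_{-1}-T$ commute with all modes of $a,b,\phi,\psi$. By 3.2, these operators vanish if they vanish on $\Omega$. On $\Omega$ we have $Q_0=\phi_0a_0=d$, $J_0=\phi_0\psi_0=F$, and $G_0=0$, whence $L_0=0$. Finally, $L_{-1}-T$ maps $\Omega=K$ into $K\cap V^{(1)}=0$.

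These four identities give the terms of (4.1) coming from $L_{-1},L_0,J_0,Q_0$. For $m\ge1$, the table gives
$$\begin{aligned}
J_mJ&=(\phi_m\psi_{-1}-\phi_0\psi_{m-1})\mathbf 1=\delta_{m,1}N,\\
L_mJ&=(-m\phi_m\psi_{-1}+\phi_0\psi_{m-1})\mathbf 1=-\delta_{m,1}N,\\
Q_mG&=(a_{m-1}b_{-1}-\psi_{-1}\phi_{m-1})\mathbf 1=\delta_{m,1}J+\delta_{m,2}N,\\
L_mG&=(\psi_{m-1}b_{-1}-(m-1)\psi_{-1}b_{m-1})\mathbf 1=0,\\
J_mG&=-\psi_{m-1}b_{-1}\mathbf 1=0,\qquad J_mQ=a_{-1}\phi_m\mathbf 1=0.
\end{aligned}$$
Since $L_m$ commutes with $d$, we also get $L_mL=L_mQ=0$. The products $G(z)G(w)$ and $Q(z)Q(w)$ are regular, because each involves only mutually commuting modes. $\triangle$

**4.3. Theorem.** *In the notation of* 3.5, *put $\lambda=d\log\det A$. Then*
$$\tilde G=G,\qquad\tilde L=L,\qquad\tilde J=J+G_{-1}\lambda,\qquad\tilde Q=Q-T\lambda.\tag{4.2}$$
*Here $G_{-1}(g\,df)=g\cdot Tf$ for functions $f,g$.*

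The derivation $G_{-1}=G_{(0)}$ kills functions, and $[d,G_{-1}]=L_{-1}=T$. This gives the last assertion.

Functions and contractions have commuting fields. In the commutative algebra they generate, (2.2) gives
$$\tilde G=\tilde\psi^i\cdot T\tilde b^i=\psi^j\cdot B^j_iA^i_k\cdot Tb^k=G.$$
Next, by (3.5),
$$\tilde J=\sum_n(A^i_j)_{-n}\,\phi^j_n\,\psi^k_{-1}B^k_i.$$
For $n<0$ the positive mode $(A^i_j)_{-n}$ kills the term, and for $n>1$ so does $\phi^j_n$. The term with $n=0$ is $J$. The term with $n=1$ is
$$(A^i_j)_{-1}B^j_i=G_{-1}(B^j_i\,dA^i_j)=G_{-1}\lambda.$$
Applying $d$, and using $d\lambda=0$, we obtain the formulas for $\tilde L$ and $\tilde Q$. $\triangle$

Thus $G$ and $L$ are global sections of $\Omega^{ch}_X$. This proves 0.1(c).

**4.4. Theorem.** *The inclusion $(\Omega_X,d)\to(\Omega_X^{ch},d)$ is a quasiisomorphism.*

By 2.3(b), this is the inclusion of the component of weight zero. The operator $G_0$ is globally defined, and $[d,G_0]=L_0=H$. So $G_0/n$ contracts the component of weight $n>0$. This proves 0.1(d). $\triangle$

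**4.5.** Up to normalization, the cocycle $\lambda$ represents $c_1(\mathcal T_X)\in H^1(X;\Omega^{1,cl}_X)$. This class vanishes if and only if the canonical bundle has a flat connection $\nabla$. For example, it vanishes if that bundle is trivial, or if $X$ is projective and $c_1=0$ in $H^2(X;\mathbb C)$.

Given $\nabla$, let $\alpha$ be its connection form in the frame $db^1\wedge\dots\wedge db^N$. Then $\tilde\alpha=\alpha+\lambda$. By (4.2), the sections
$$J^\nabla=J-G_{-1}\alpha,\qquad Q^\nabla=-dJ^\nabla$$
are globally defined. It remains to check (4.1) for $L,G,J^\nabla,Q^\nabla$, which is a local question.

In the analytic and $C^\infty$ cases, choose a local horizontal frame $g\,db^1\wedge\dots\wedge db^N$, and replace $b^1$ by a primitive of $g$ with respect to $b^1$. In the new chart $\alpha=0$, and 4.2 applies.

The algebraic case follows from the analytic one. Indeed, by 3.4 the inclusion $P\otimes\Omega(U)\subset P\otimes\Omega(U^{an})$ is a morphism of vertex algebras, and it respects the four elements. This proves 0.1(e) and completes the proof of the Theorem. $\triangle$

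**4.6. Remark.** The hypothesis of 4.5 is also necessary, if the zero mode of the current is to be the fermionic charge. Let $J'$ be a global section of weight $1$ and charge $0$ with $J'_0=F$. On a chart write
$$u=J-J'=a^i_{-1}f^i+\psi^i_{-1}\eta^i+b^i_{-1}\alpha_i,$$
where $f^i,\alpha_i$ are functions and $\eta^i$ are $1$-forms. Since $u_{(0)}=0$, skew symmetry ([K], 4.2) gives $x_{(0)}u=Tx_{(1)}u$ for every $x$ of weight $\le1$.

Taking $x=b^j$ and $x=\phi^j$, we get $f^j=\eta^j=0$. Taking $x=a^j$, we get $\partial_j\alpha_i=\partial_i\alpha_j$. So $u=G_{-1}\alpha$ for a unique closed form $\alpha=\alpha_i\,db^i$. By (4.2) we have $\tilde\alpha=\alpha+\lambda$, so these forms define a flat connection on the canonical bundle.
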